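\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{corr}[theo]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2(\rr)}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\reg}{\mathfrak{r}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ad}{ad}

\title[Dynamical torsion for locally homogeneous manifolds]{Dynamical torsion and Fried's conjecture for locally homogeneous manifolds}
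\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fried conjectured in 1987 that on a closed locally homogeneous Riemannian manifold, the zeta function of the geodesic flow twisted by an acyclic unitary representation takes at $0$ the value of the squared Ray--Singer torsion. This is known for locally symmetric spaces of reductive type. We show that the conjecture is false in every odd dimension greater than one, even for homogeneous metrics arbitrarily close to a symmetric one.

For left invariant metrics on $\SU$ and $\SL$ we prove a corrected formula. The correction is the finite dimensional factor in the dynamical torsion of Chaubet and Dang, and we compute it in terms of structure constants and Betti numbers. On quotients of $\Nil$ and $\Sol$, the zeta function can vanish at $0$ although the representation is acyclic.
\end{abstract}

\maketitle

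\section{Introduction}

Let $(Z,g)$ be a closed Riemannian manifold of odd dimension and let $\rho:\pi_1(Z)\to \mathrm{U}(d)$ be a unitary representation, which we identify with the flat bundle it defines. The Ray--Singer torsion \cite{RS} is the number
\begin{equation}\label{eq:T}
T(\rho)=\prod_k \bigl({\det}'\Delta_k\bigr)^{(-1)^kk/2},
\end{equation}
where ${\det}'\Delta_k$ is the regularized product of the nonzero eigenvalues of the Laplacian on $\rho$-valued $k$-forms. Suppose that $\rho$ is \emph{acyclic}, that is, $H^\bullet(Z;\rho)=0$. Then $T(\rho)$ does not depend on $g$, and by the theorem of Cheeger \cite{Ch} and M\"uller \cite{Mu} it is the Reidemeister torsion. In our normalization, a circle with holonomy $z\neq1$ has torsion $|1-z|^{-1}$.

Fried \cite{F87} proposed to recover this number from the closed geodesics. These may come in families, so he counted them with the Fuller index. If $\ind(\alpha,\ell)\in\mathbb{Q}$ is the index of the set of closed orbits of the geodesic flow with period $\ell$ and free homotopy class $\alpha$, the zeta function is
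\begin{equation}\label{eq:zeta}
\zeta_{g,\rho}(s)=\exp\sum_{\alpha,\ell}\ind(\alpha,\ell)\,\tr\rho(\alpha)\,\e^{-s\ell},\qquad \operatorname{Re}s\gg0 .
\end{equation}
We follow the convention of \cite[\S1]{Sh}, which is inverse to Fried's. In negative curvature \eqref{eq:zeta} is the Ruelle zeta function or its inverse. The next result is due to Fried \cite{F86} for hyperbolic manifolds and to Shen \cite{Sh} in general, after work of Moscovici--Stanton \cite{MS}.

\begin{theo}[Fried, Moscovici--Stanton, Shen]\label{thm:shen}
Let $Z=\Gamma\backslash G/K$ be a closed oriented locally symmetric manifold of odd dimension, with $G$ connected reductive and $K$ a maximal compact subgroup. If $\rho$ is unitary and acyclic, then $\zeta_{g,\rho}$ is meromorphic on $\cc$, regular at $0$, and $\zeta_{g,\rho}(0)=T(\rho)^2$.
\end{theo}

Fried's conjecture was stated for a larger class of manifolds \cite[p.~66]{F87}. We use the formulation recalled in \cite[\S1]{Sh}, see also \cite[\S1.3]{CDDP}, and weaken it by taking the modulus.

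\begin{conj}[Fried]
Let $(Z,g)$ be a closed locally homogeneous Riemannian manifold of odd dimension, and let $\rho$ be unitary and acyclic. Then $\zeta_{g,\rho}$ has a meromorphic continuation which is regular at $0$, and
\begin{equation}\label{eq:fried}
|\zeta_{g,\rho}(0)|=T(\rho)^2 .
\end{equation}
\end{conj}

Recent work has concentrated on a different extension of Theorem \ref{thm:shen}, to Anosov flows. There the zeta function is meromorphic \cite{GLP,DZ16}, and its value at $0$ is locally constant as long as $0$ is not a Pollicott--Ruelle resonance \cite{DGRS}. Chaubet and Dang \cite{CD} found what replaces this value at a resonance. They multiply the leading Laurent coefficient by the torsion of the finite dimensional complex of resonant states. Each factor may vary with the flow, but the product, their \emph{dynamical torsion}, does not.

The geodesic flow of a locally homogeneous manifold is in general not Anosov. We show that a finite dimensional factor like that of \cite{CD} nevertheless appears, and that it can be nontrivial even when $\zeta_{g,\rho}$ is regular at $0$. This disproves the conjecture. The simplest case of the results of \S\ref{sec:main} is the following.

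\begin{theo}\label{thm:lens}
Let $\rho$ be the character of order two of the fundamental group of the lens space $L(4,1)$. It is acyclic. For every $r>0$ there is a homogeneous metric $g_r$ on $L(4,1)$ such that $\zeta_{g_r,\rho}$ is meromorphic on $\cc$, regular at $0$, and
$$
\zeta_{g_r,\rho}(0)=r\,T(\rho)^2 .
$$
The metrics $g_r$ converge to a round metric as $r\to1$. For $k\geq1$, the product of $(L(4,1),g_r)$ with a round sphere $S^{2k}$ satisfies $\zeta(0)=r^2T^2$. Hence Fried's conjecture is false in every odd dimension greater than one.
\end{theo}

\section{Main results}\label{sec:main}

Theorem \ref{thm:lens} raises the question of what the value at $0$ is when it is not the torsion. We answer it for left invariant metrics on the simple Lie groups of dimension three. Two definitions are needed first.

\subsection{Homogeneous metrics in dimension three}\label{subsec:setting}
Let $G$ be a simply connected unimodular Lie group of dimension three, with a left invariant metric $g$. By Milnor \cite{Mi76}, its Lie algebra has an orthonormal basis with
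\begin{equation}\label{eq:milnor}
[e_2,e_3]=\lambda_1e_1,\quad [e_3,e_1]=\lambda_2e_2,\quad [e_1,e_2]=\lambda_3e_3,\qquad \lambda_1\leq\lambda_2\leq\lambda_3 .
\end{equation}
We can arrange that the signs of $(\lambda_1,\lambda_2,\lambda_3)$ are $(+,+,+)$ for $\SU$, $(-,+,+)$ for $\SL$, $(-,0,+)$ for $\Sol$ and $(0,0,+)$ for $\Nil$.

Let $\sigma_j$ be the automorphism which fixes $e_j$ and reverses the other two basis vectors, and let $V=\{1,\sigma_1,\sigma_2,\sigma_3\}$. The group $G\rtimes V$ acts on $G$ by orientation preserving isometries. By a \emph{quotient} of $(G,g)$ we mean a closed manifold $Z=\Gamma\backslash G$, where $\Gamma\subset G\rtimes V$ is discrete and acts freely. If $G$ is simple and the $\lambda_j$ are distinct, then $G\rtimes V$ is the full isometry group \cite{HL}, so every closed manifold modelled on $(G,g)$ is of this form.

The action of $V$ on $\rr e_j$ defines a character $L_j:\Gamma\to\{\pm1\}$, and $L_1L_2=L_3$. The unit vectors in the direction $e_j$ form a double cover
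$$
Z_j=\Gamma\backslash\bigl(G\times\{\pm e_j\}\bigr)
$$
of $Z$, possibly disconnected. It carries a tautological vector field $X_j$ and the dual $1$-form $\theta^j$. If $\lambda_j\neq0$, then $\theta^j$ is a contact form with Reeb field $X_j$. For $\SU$ the three flows are periodic. For $\SL$ the flow of $X_1$ is periodic and those of $X_2,X_3$ are Anosov.

Given $\rho$, we equip $Z_1,Z_2,Z_3$ with the flat bundles
$$
E_1=\rho,\qquad E_2=\rho\otimes L_1,\qquad E_3=\rho .
$$
If $\rho$ is acyclic, then
\begin{equation}\label{eq:coh}
\begin{gathered}
H^\bullet(Z_1;E_1)=H^\bullet(Z;\rho L_1),\qquad H^\bullet(Z_3;E_3)=H^\bullet(Z;\rho L_3),\\
H^\bullet(Z_2;E_2)=H^\bullet(Z;\rho L_1)\oplus H^\bullet(Z;\rho L_3).
\end{gathered}
\end{equation}

\subsection{Dynamical torsion}\label{subsec:def}
Let $\theta$ be a contact form on a closed $3$-manifold $M$ whose Reeb field $X$ has an Anosov or a periodic flow. Let $E$ be a unitary flat bundle, and put
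$$
w(M,E)=b_1(M;E)-2b_0(M;E).
$$
We shall see in \S\ref{sec:reeb} that the zeta function of $(X,E)$ satisfies
\begin{equation}\label{eq:leading}
\zeta_{X,E}(s)=\kappa_\theta\, s^{w(M,E)}\bigl(1+\mathcal{O}(s)\bigr),\qquad \kappa_\theta\neq0,
\end{equation}
and that there are isomorphisms
\begin{equation}\label{eq:J}
J_0:H^0\to H^3,\ \ e\mapsto[e\,\theta\wedge\dd\theta],\qquad J_1:H^1\to H^2,\ \ [u]\mapsto[\theta\wedge u].
\end{equation}
Here $u$ is a closed representative with $\iota_Xu=0$. It is smooth in the periodic case and is a resonant state in the Anosov case. For nonzero $x_k\in\det H^k$, the element
$$
a_\theta=x_0\otimes x_1^{-1}\otimes J_1x_1\otimes(J_0x_0)^{-1}\ \in\ \det H^\bullet(M;E)=\bigotimes_k\bigl(\det H^k\bigr)^{(-1)^k}
$$
does not depend on the $x_k$. In the Anosov case $\kappa_\theta^{-1}a_\theta$ is, up to sign, the dynamical torsion of \cite{CD}. We give it the same name in the periodic case.

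Now let $G$ be $\SU$ or $\SL$, and let $\rho$ be acyclic. By \eqref{eq:coh}, the determinant line of $(Z_2,E_2)$ is the tensor product of the two others. We can therefore define a positive number
\begin{equation}\label{eq:reg}
\reg(g,\rho)=\bigl|a_{\theta^1}\otimes a_{\theta^3}\otimes a_{\theta^2}^{-1}\bigr| .
\end{equation}
We call $\reg(g,\rho)/|\zeta_{g,\rho}(0)|$ the \emph{dynamical torsion} of $(Z,g,\rho)$.

\subsection{Statement of the results}
Our first result says that Fried's formula holds for the dynamical torsion.

\begin{theo}\label{thm:main1}
Let $g$ be a left invariant metric on $\SU$ or $\SL$, let $Z$ be a quotient, and let $\rho$ be unitary and acyclic. Then $\zeta_{g,\rho}$ is meromorphic on $\cc$, it has neither a zero nor a pole at $0$, and
$$
|\zeta_{g,\rho}(0)|=\reg(g,\rho)\,T(\rho)^2 .
$$
\end{theo}

Our second result computes the finite dimensional factor.

\begin{theo}\label{thm:main2}
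In the setting of Theorem \ref{thm:main1}, put $w_j=w(Z,\rho L_j)$. Then
$$
\reg(g,\rho)=\left|\frac{\lambda_1}{\lambda_2}\right|^{w_1/2}\left|\frac{\lambda_3}{\lambda_2}\right|^{w_3/2}.
$$
\end{theo}

The exponents are not always zero, and we obtain a sharp criterion.

\begin{corr}\label{cor}
Let $g$ be a left invariant metric on $\SU$ or $\SL$. The identity \eqref{eq:fried} holds for all quotients and all acyclic unitary representations if and only if $|\lambda_1|=|\lambda_2|=|\lambda_3|$.
\end{corr}

For $\SU$ this condition selects the round metrics. For $\SL$ it selects the multiples of the Sasaki metric of the unit tangent bundle of $\mathbb{H}^2$, which is not symmetric. Our last result shows that for solvable groups the failure is of another kind.

\begin{theo}\label{thm:main3}
\begin{enumerate}
\item For every left invariant metric on $\Sol$, there is a quotient with acyclic unitary characters $\rho$ such that $\zeta_{g,\rho}(0)=T(\rho)^{-2}\neq T(\rho)^2$. There is also a quotient with an acyclic unitary character for which $\zeta_{g,\rho}$ has a zero of order four at $0$.
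\item For every left invariant metric on $\Nil$, there is a quotient with an acyclic unitary character for which $\zeta_{g,\rho}$ has a zero of order two at $0$.
\end{enumerate}
\end{theo}

We do not propose a corrected formula for solvable groups or in higher dimension. When two of the $\lambda_j$ coincide there are further closed manifolds modelled on $(G,g)$, and Theorems \ref{thm:main1} and \ref{thm:main2} do not cover them.

\subsection{Methods of proof}
The geodesic flow has the first integral $\sum\lambda_jv_j^2$, where the $v_j$ are the components of the velocity. Adding a small multiple of its gradient destroys all closed geodesics except those tangent to one of the three axes, and does not change the Fuller index. This gives
$$
\zeta_{g,\rho}=\frac{\zeta_{X_1,E_1}\;\zeta_{X_3,E_3}}{\zeta_{X_2,E_2}} .
$$
Although $\rho$ is acyclic, the bundles $E_j$ need not be. The three factors may thus have zeros or poles at $0$, whose orders cancel. A change of left invariant metric rescales the three flows independently, so the leading coefficients do not cancel.

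Each leading coefficient becomes invariant under this rescaling once it is combined, as in \cite{CD}, with the finite dimensional torsion $a_{\theta^j}$. Theorem \ref{thm:main1} is thereby reduced to the metric $g_0$ with $|\lambda_j|=1$, for which a symmetry shows that $\reg=1$. For periodic flows we prove that the dynamical torsion has Reidemeister norm one, which settles the case of $\SU$. For $\SL$ the two Anosov factors cancel except along glide reflections, and these are handled with the Selberg trace formula.

\subsection{Related works}
The use of the Fuller index, and the comparison of torsion with zeta functions of Morse--Smale and periodic flows, go back to Fried \cite{F87}. Versions with values in determinant lines are due to Shen--Yu \cite{SY} for Morse--Smale flows and to Bismut--Shen \cite{BS} for Anosov flows. Proposition \ref{prop:periodic} below is in the same spirit, and is close to a formula of Rumin--Seshadri \cite{RSe} for CR Seifert manifolds. The Anosov flows $X_2,X_3$ over an oriented hyperbolic orbifold were studied by Fried \cite{F86b} and by B\'enard--Frahm--Spilioti \cite{BFS}. These are flows on $3$-manifolds, whereas the geodesic flow of $Z$ lives in dimension five.

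Becker and Lawton \cite{BL} recently disproved the analogue of \eqref{eq:fried} in variable negative curvature, near hyperbolic metrics. A closed locally homogeneous manifold of negative curvature is locally symmetric \cite{He}, so their examples do not bear on the conjecture considered here.

\subsection{Plan of the paper}
In \S\ref{sec:fuller} we localize the Fuller index and factor the zeta function. In \S\ref{sec:reeb} we study the dynamical torsion of Reeb flows. In \S\ref{sec:variation} we vary the metric and prove Theorem \ref{thm:main2}, and in \S\ref{sec:comparison} we prove Theorem \ref{thm:main1}. The counterexamples are in \S\ref{sec:examples}.

\section{Zeta functions and first integrals}\label{sec:fuller}

We recall the properties of the Fuller index that we need, and use them to reduce the geodesic flow to the three flows $X_j$.

\subsection{The Fuller index}
Let $X$ be a smooth vector field without zeros on a closed manifold $M$. Closed orbits are taken together with a period, so that iterates are included. We write $m_\gamma$ for the multiplicity of a closed orbit $\gamma$ and $P_\gamma$ for its linearized Poincar\'e map. The orbit is nondegenerate if $\det(1-P_\gamma)\neq0$.

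Suppose that $b>0$ is not a period. Fuller \cite{Fu}, see also \cite{CMP,F87}, attaches a rational number to the set of closed orbits of period less than $b$ in a given free homotopy class $\alpha$. It has two properties.
\begin{enumerate}
\item[(F1)] If these orbits are nondegenerate, it equals $\sum_\gamma\sgn\det(1-P_\gamma)/m_\gamma$.
\item[(F2)] It is unchanged by sufficiently small perturbations of $X$.
\end{enumerate}
By the Kupka--Smale theorem, these properties determine it. For a flat bundle $E$, let $N_X(b,E)$ be the sum over $\alpha$ of this number times the trace of the holonomy of $E$ along $\alpha$. If the set of periods is locally finite, then $N_X(\cdot,E)$ is a step function and we put
$$
\zeta_{X,E}(s)=\exp\int_0^\infty\e^{-sb}\,\dd N_X(b,E).
$$
The lengths of closed geodesics of a real analytic metric, and in particular of a locally homogeneous one, form a locally finite set. In that case the definition above is \eqref{eq:zeta}.

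Let $X'$ be the lift of $X$ to the double cover defined by a character $L$. Then
\begin{equation}\label{eq:cover}
N_{X'}(b,E)=N_X(b,E)+N_X(b,E\otimes L).
\end{equation}
This follows from (F1) when the orbits are nondegenerate, and from (F2) in general. In other words, the classes with $L(\alpha)=1$ contribute $\frac12\log\zeta_{X',E}$ to $\log\zeta_{X,E}$.

\subsection{Localization}
\begin{lemm}\label{lem:loc}
Let $f$ be a Morse--Bott function on $M$ with $Xf=0$. Let $C_j$ be its critical manifolds, $r_j$ their Morse indices, and $o_j$ the orientation characters of their negative normal bundles. If $b$ is not a period, then
$$
N_X(b,E)=\sum_j(-1)^{r_j}N_{X|_{C_j}}(b,E\otimes o_j).
$$
\end{lemm}

\begin{proof}
The flow preserves $f$, so $X$ is tangent to $C=\bigcup C_j$. Fix a Riemannian metric and a small $\varepsilon>0$. Choose a vector field $Y$ on $M$, tangent to $C$ and much smaller than $\varepsilon$ in the $\mathcal{C}^2$ norm, such that the closed orbits of $(X+Y)|_C$ of period at most $b$ are nondegenerate. The function $Yf$ vanishes to second order on $C$, so we may assume that $|Yf|\leq\frac{\varepsilon}{2}|\grad f|^2$. Then $X'=X+Y-\varepsilon\grad f$ satisfies
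\begin{equation}\label{eq:lyap}
X'f\leq-\tfrac{\varepsilon}{2}\,|\grad f|^2 .
\end{equation}
By (F2), it is enough to prove the formula for $X'$.

By \eqref{eq:lyap}, every closed orbit $\gamma$ of $X'$ lies in some $C_j$. Its Poincar\'e map is block triangular. One diagonal block is the Poincar\'e map in $C_j$, and the other is an automorphism $A$ of the normal space. Let $Q$ be the normal Hessian of $f$. Integrating \eqref{eq:lyap} along the flow and keeping the quadratic terms gives $Q(A\xi)<Q(\xi)$ for $\xi\neq0$. Hence $A$ has no eigenvalue of modulus one, and $Q$ is positive on the stable subspace of $A$ and negative on its unstable subspace $U$.

It follows that $\dim U=r_j$, and that the spaces $U$ form a maximal negative subbundle along $\gamma$. The sign of $\det(1-A)$ is $-1$ to the number of real eigenvalues larger than $1$. Therefore
$$
\sgn\det(1-A)=(-1)^{r_j}\sgn\det(A|_U)=(-1)^{r_j}o_j(\gamma),
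$$
and we conclude by (F1).
\end{proof}

\subsection{The geodesic flow}
We return to the setting of \S\ref{subsec:setting} and write $\zeta_j=\zeta_{X_j,E_j}$.

\begin{prop}\label{prop:factor}
For every quotient of $(G,g)$ and every $\rho$, we have $\zeta_{g,\rho}=\zeta_1\zeta_3/\zeta_2$.
\end{prop}

This is an identity of Dirichlet series for the logarithms. In all cases below the three series on the right converge for large $\operatorname{Re}s$.

\begin{proof}
The unit tangent bundle of $Z$ is $\Gamma\backslash(G\times S^2)$. Geodesics are the solutions of $\dot x=xv$ and of Euler's equations
\begin{equation}\label{eq:euler}
\dot v_1=(\lambda_2-\lambda_3)v_2v_3,\quad \dot v_2=(\lambda_3-\lambda_1)v_3v_1,\quad \dot v_3=(\lambda_1-\lambda_2)v_1v_2 .
\end{equation}
Replace the $\lambda_j$ in \eqref{eq:euler} by nearby numbers $\lambda_1'<\lambda_2'<\lambda_3'$, keeping the equation $\dot x=xv$. The new system is still $\Gamma$-invariant, so it defines a small perturbation of the geodesic vector field, which is allowed by (F2).

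It has the first integral $f=\sum\lambda_j'v_j^2$. This is a Morse--Bott function whose critical manifolds are the $Z_j$, and the flow on $Z_j$ is that of $X_j$. The Morse indices of $Z_1,Z_2,Z_3$ are $0,1,2$. The negative bundle of $Z_2$ is spanned by $e_1$, so $o_2=L_1$. That of $Z_3$ is spanned by $e_1,e_2$, so $o_3=L_1L_2=L_3$, which is trivial on $Z_3$. Lemma \ref{lem:loc} gives the result.
\end{proof}

\section{The dynamical torsion of a Reeb flow in dimension three}\label{sec:reeb}

In this section we justify \eqref{eq:leading} and \eqref{eq:J}. Throughout, $\theta$ is a contact form with Reeb field $X$ on a closed $3$-manifold $M$, and $E$ is a unitary flat bundle.

\subsection{Metrics on the determinant line}
A triangulation identifies $\det H^\bullet(M;E)$ with the determinant of a finite dimensional Hermitian complex. This defines the Reidemeister metric $\|\cdot\|$. It is multiplicative with respect to filtrations by subcomplexes, the determinant lines being identified through the spectral sequence \cite{Mi66}.

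A Riemannian metric defines, through harmonic forms, another metric $|\cdot|_{L^2}$ on the same line. The Cheeger--M\"uller theorem \cite{Ch,Mu} states that
\begin{equation}\label{eq:CM}
\|\cdot\|=T(M,E)\,|\cdot|_{L^2},
\end{equation}
where $T(M,E)$ is given by \eqref{eq:T}, whether or not $E$ is acyclic.

\subsection{Anosov flows}
We use the following known result.

\begin{prop}\label{prop:anosov}
Assume that the flow of $X$ is Anosov. Then $\zeta_{X,E}$ is meromorphic on $\cc$ and its order at $0$ is $w(M,E)$. The space of generalized resonant states at $0$ is $C^\bullet=C_0^\bullet\oplus\theta\wedge C_0^\bullet$. Here $C_0^0=H^0(M;E)$, $C_0^2=\dd\theta\cdot H^0(M;E)$, and $C_0^1$ is a space of closed currents annihilated by $\iota_X$ which maps isomorphically onto $H^1(M;E)$.
\end{prop}

The continuation is proved in \cite{GLP,DZ16}. The description of $C^\bullet$ is due to Dyatlov--Zworski \cite[\S3]{DZ17}, whose proof applies to unitary coefficients, see \cite{CP}. No orientability of the stable bundle is needed, because the sign $\sgn\det(1-P_\gamma)$ in (F1) is the one produced by the trace formula, see also \cite{BWS}.

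The only nonzero component of the differential of $C^\bullet$ is $e\,\theta\mapsto e\,\dd\theta$. Since $C^\bullet$ computes $H^\bullet(M;E)$ by \cite{DR}, the maps \eqref{eq:J} are isomorphisms. The chirality operator of \cite{CD} exchanges $e$ with $e\,\theta\wedge\dd\theta$, $e\,\theta$ with $e\,\dd\theta$, and $u$ with $u\wedge\theta$ for $u\in C_0^1$. The torsion of $C^\bullet$ with respect to it is therefore $\pm a_\theta$.

\subsection{Periodic flows}
\begin{prop}\label{prop:periodic}
Assume that the flow of $X$ is periodic. Then $\zeta_{X,E}$ is meromorphic on $\cc$, its order at $0$ is $w(M,E)$, the maps \eqref{eq:J} are well defined isomorphisms, and
$$
|\kappa_\theta|=\|a_\theta\| .
$$
\end{prop}

\begin{proof}
The orbit space is a closed $2$-orbifold $B$, oriented by $\dd\theta$. Let $\pi:M\to B$ be the projection. Choose a self-indexing Morse function on $B$ which has a local minimum at each cone point. For a critical point $x$, let $|x|$ be its index, $\ell_x$ the least period of the orbit $\pi^{-1}(x)$, and $A_x$ the holonomy of $E$ along it. Lemma \ref{lem:loc}, applied to the lift of the Morse function, gives
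\begin{equation}\label{eq:seifert}
\zeta_{X,E}(s)=\prod_x\det\bigl(1-A_x\e^{-s\ell_x}\bigr)^{-(-1)^{|x|}} .
\end{equation}

Let $e_1,\dots,e_k$ be a basis of $\ker(1-A_x)$, and put
$$
b_x=(e_1\wedge\dots\wedge e_k)\otimes(e_1\theta\wedge\dots\wedge e_k\theta)^{-1}\in\det H^\bullet(\pi^{-1}(x);E).
$$
Its Reidemeister norm is $\ell_x^{-k}\,|{\det}'(1-A_x)|^{-1}$, where ${\det}'$ omits the zero eigenvalues. This is the modulus of the leading coefficient of $\det(1-A_x\e^{-s\ell_x})^{-1}$ at $s=0$. Filter $M$ by sublevel sets. By multiplicativity, $|\kappa_\theta|$ is the norm of the image in $\det H^\bullet(M;E)$ of $b=\bigotimes_xb_x^{(-1)^{|x|}}$. It remains to identify this image.

The first page of the spectral sequence has two rows. They are the cellular complexes of $B$ with coefficients in $\pi_*E$ and in $R^1\pi_*E$. Multiplication by $\theta$ identifies these two sheaves, so both rows are the same complex $K^\bullet$, and $b$ is the tautological element of $\det K^\bullet\otimes(\det K^\bullet)^{-1}$. Its image on the second page is the tautological element of
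$$
\det H^\bullet(B)\otimes\det\bigl(\theta\wedge H^\bullet(B)\bigr)^{-1},
$$
where $H^\bullet(B)=H^\bullet(B;\pi_*E)$ is the cohomology of basic forms.

The last differential is $e\,\theta\mapsto\pm e\,\dd\theta$, from $\theta\wedge H^0(B)$ to $H^2(B)$. It is an isomorphism, by Poincar\'e duality and because $\int_B|e|^2\dd\theta>0$ for $e\neq0$. Thus the cohomology of $M$ in degrees $0,1,2,3$ is
$$
H^0(B),\qquad H^1(B),\qquad \theta\wedge H^1(B),\qquad \theta\wedge\dd\theta\cdot H^0(B).
$$
This shows that \eqref{eq:J} are well defined isomorphisms. A basis $e$ of $H^0(B)$ gives the basis $e\,\dd\theta$ of $H^2(B)$. With these bases the factors $(e\,\theta)^{-1}$ and $e\,\dd\theta$ of $b$ cancel, and what remains is $\pm a_\theta$. Finally, by \eqref{eq:seifert} the order at $0$ is $-\chi(K^\bullet)=b_1-2b_0$.
\end{proof}

\section{Variation of the metric}\label{sec:variation}

From now until \S\ref{sec:examples}, $G$ is $\SU$ or $\SL$ and $\rho$ is unitary and acyclic. We show that the dynamical torsion does not depend on the $\lambda_j$, and we compute its finite dimensional part.

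\subsection{Invariance of the dynamical torsion}
Put
$$
c_j=|\lambda_j|^{1/2}\,|\lambda_1\lambda_2\lambda_3|^{-1/2} .
$$
The vectors $c_je_j$ satisfy \eqref{eq:milnor} with constants $\sgn\lambda_j$. Let $g_0$ be the metric for which they are orthonormal. The group $V$ is the same for $g$ and $g_0$, so $Z$ is a quotient of both.

\begin{prop}\label{prop:invariance}
The function $\zeta_{g,\rho}$ is meromorphic on $\cc$, with neither a zero nor a pole at $0$, and
$$
\frac{\zeta_{g,\rho}(0)}{\zeta_{g_0,\rho}(0)}=\frac{\reg(g,\rho)}{\reg(g_0,\rho)}=\left(\frac{c_1}{c_2}\right)^{w_1}\left(\frac{c_3}{c_2}\right)^{w_3}.
$$
\end{prop}

\begin{proof}
By \S\ref{sec:reeb} and \eqref{eq:coh}, the functions $\zeta_1,\zeta_2,\zeta_3$ are meromorphic, with orders $w_1$, $w_1+w_3$, $w_3$ at $0$. The first claim follows from Proposition \ref{prop:factor}.

The contact form $\theta^j$ of $g$ is $c_j$ times that of $g_0$. Multiplying a contact form by $c>0$ multiplies all periods by $c$, hence $\kappa_\theta$ by $c^{w}$. It multiplies $J_1$ by $c$ and $J_0$ by $c^2$, hence $a_\theta$ by $c^{b_1-2b_0}=c^w$. This gives both equalities.
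\end{proof}

\subsection{The finite dimensional part}
For the rest of this section and in \S\ref{sec:comparison}, we take $g=g_0$, so that $|\lambda_j|=1$. Let
$$
\widetilde Z=\Gamma\backslash(G\times V)
$$
be the bundle of frames $(\sigma e_1,\sigma e_2,\sigma e_3)$, $\sigma\in V$. The three fields $X_j$ are defined on $\widetilde Z$, and $\widetilde Z\to Z_j$ is a double cover with deck transformation $\sigma_j$. For $\SL$, the map $\ad e_1$ generates the rotations of the plane $(e_2,e_3)$. The flow of $X_1$ at time $\pm\pi/2$ thus gives
\begin{equation}\label{eq:R}
R:\widetilde Z\to\widetilde Z,\qquad R_*X_2=X_3,\qquad R^*\theta^3=\theta^2 .
\end{equation}
We lift $R$ to the flat bundle $\rho$ by parallel transport along the flow. It then acts trivially on cohomology.

\begin{prop}\label{prop:reg}
If the flow of $X_j$ is periodic, then $|a_{\theta^j}|_{L^2}=1$. In all cases $\reg(g_0,\rho)=1$.
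\end{prop}

\begin{proof}
The identifications \eqref{eq:coh} multiply $L^2$ norms by a constant, which has no effect on determinant lines since all Euler characteristics vanish. So $\reg$ can be computed with $L^2$ norms. The form $\theta^j\wedge\dd\theta^j$ is the volume form up to sign. Hence $J_0$ is an isometry, and $|a_{\theta^j}|_{L^2}=|\det J_1|$. For $\SU$ the fundamental group is finite, so $H^1=0$ and both claims follow.

Let $G=\SL$. Since $\rho$ is acyclic, the deck involution of $Z_1$ acts by $-1$ on $H^\bullet(Z_1;\rho)$. It reverses $\theta^1$, so it anticommutes with the isomorphism $J_1$. This forces
\begin{equation}\label{eq:H1}
H^1(Z;\rho L_1)=H^2(Z;\rho L_1)=0,
\end{equation}
and therefore $|a_{\theta^1}|_{L^2}=1$.

By \eqref{eq:coh} and \eqref{eq:H1}, for $k=1,2$ the spaces $H^k(Z_2;E_2)$ and $H^k(Z_3;E_3)$ pull back to the same subspace $H^k(Z;\rho L_3)$ of $H^k(\widetilde Z;\rho)$. Resonant states pull back to resonant states. So the maps $J_1$ of $\theta^2$ and $\theta^3$ are restrictions of the corresponding maps on $\widetilde Z$. These are conjugate by $R$, hence equal. Thus $|a_{\theta^2}|_{L^2}=|a_{\theta^3}|_{L^2}$.
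\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}
Combine Propositions \ref{prop:invariance} and \ref{prop:reg} with $c_i/c_j=|\lambda_i/\lambda_j|^{1/2}$. \qed

\section{Comparison with the Ray--Singer torsion}\label{sec:comparison}

By Propositions \ref{prop:invariance} and \ref{prop:reg}, Theorem \ref{thm:main1} is a consequence of the following statement, which we prove in this section.

\begin{prop}\label{prop:comparison}
We have $|\zeta_{g_0,\rho}(0)|=T(\rho)^2$.
\end{prop}

If the flow of $X_j$ is periodic, Propositions \ref{prop:periodic} and \ref{prop:reg} together with \eqref{eq:CM} give
\begin{equation}\label{eq:kappa}
|\kappa_{\theta^j}|=T(Z_j,E_j)=T(E_j)\,T(E_j\otimes L_j),
\end{equation}
where the torsions on the right are taken on $(Z,g_0)$.

\subsection{The case of $\SU$}
Here \eqref{eq:kappa} applies to the three flows, and Proposition \ref{prop:factor} yields
$$
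|\zeta_{g_0,\rho}(0)|=\frac{T(\rho)\,T(\rho L_1)\cdot T(\rho)\,T(\rho L_3)}{T(\rho L_1)\,T(\rho L_3)}=T(\rho)^2 .
$$

\subsection{Glide reflections}\label{subsec:glide}
We turn to $G=\SL$. The orbits of $X_1$ are the fibers of a Riemannian submersion $G\to\mathbb{H}^2$. The horizontal lifts of geodesics are the orbits of the left invariant fields in the plane $(e_2,e_3)$.

The image $\bar\Gamma$ of $\Gamma$ in the isometry group of $\mathbb{H}^2$ is discrete and cocompact, and the kernel is generated by a translation $h$ along the fibers \cite[\S4]{Sc}. Let $\rho_0$ be the representation of $\bar\Gamma$ on $\ker(\rho(h)-1)$.

An element $\gamma$ with $L_1(\gamma)=-1$ reverses the orientation of $\mathbb{H}^2$ and that of the fibers. It cannot preserve a fiber, since it would then have a fixed point. So $\bar\Gamma$ contains no reflection, and $\bar\gamma$ is a glide reflection. The stabilizer in $\bar\Gamma$ of the oriented axis of $\bar\gamma$ is infinite cyclic and is the centralizer of $\bar\gamma$. It is generated by a glide reflection $\bar\gamma_0$, with $\bar\gamma=\bar\gamma_0^m$ and $m$ odd and positive. We write $\ell$ for the translation length of $\bar\gamma$.

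\begin{lemm}\label{lem:glide}
For large $\operatorname{Re}s$,
$$
\log\frac{\zeta_3(s)}{\zeta_2(s)}=2\sum_{[\bar\gamma]}\frac{\tr\rho_0(\bar\gamma)}{m}\,\e^{-s\ell},
$$
where the sum is over the conjugacy classes of glide reflections in $\bar\Gamma$.
\end{lemm}

\begin{proof}
For $j=2,3$, the double cover $\widetilde Z\to Z_j$ is defined by $L_1$. By \eqref{eq:cover}, the closed orbits with $L_1=1$ contribute to $\log\zeta_j$ half the logarithm of the zeta function of $(X_j,\rho)$ on $\widetilde Z$. By \eqref{eq:R}, these two contributions are equal, so they cancel.

A closed orbit of $X_j$ with $L_1=-1$ has holonomy $\sigma_j$ in $V$. Its Poincar\'e map has two negative eigenvalues, so $\det(1-P)>0$. Since $E_2=\rho L_1$, such an orbit contributes $\tr\rho(\gamma)\e^{-s\ell}/m_\gamma$ to $\log(\zeta_3/\zeta_2)$, whether $j=2$ or $j=3$.

These orbits correspond bijectively to the conjugacy classes of elements $\gamma\in\Gamma$ with $L_1(\gamma)=-1$. Indeed, the horizontal lifts of the axis of $\bar\gamma$ are parametrized by a fiber, and $\gamma$ acts on this parameter by a reflection. So exactly one lift is invariant. Its direction is fixed by the component $\sigma_j$ of $\gamma$ in $V$, and is therefore $\pm e_j$.

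Let $\gamma_0$ be a lift of $\bar\gamma_0$. Since $\gamma_0h\gamma_0^{-1}=h^{-1}$, the lifts of $\bar\gamma$ are the elements $\gamma_0^mh^k=(\gamma_0h^k)^m$. The corresponding orbits all have multiplicity $m$. A conjugation between two of these lifts comes from the group generated by $\gamma_0$ and $h$, so they form two classes, according to the parity of $k$.

Finally, $\rho(\gamma)$ maps the $z$-eigenspace of $\rho(h)$ to the $\bar z$-eigenspace. Only $z=\pm1$ contribute to the traces, and $\tr\rho(\gamma)+\tr\rho(\gamma h)=2\tr\rho_0(\bar\gamma)$.
\end{proof}

\subsection{The trace formula}
Let $\Delta_+$ and $\Delta_-$ be the Laplacians on functions on $\bar\Gamma\backslash\mathbb{H}^2$ with coefficients in $\rho_0$ and in $\rho_0L_1$. In the difference of their Selberg trace formulas, only glide reflections remain:
\begin{equation}\label{eq:selberg}
\Tr\e^{-t\Delta_+}-\Tr\e^{-t\Delta_-}=2\sum_{[\bar\gamma]}\tr\rho_0(\bar\gamma)\,\frac{\ell/m}{2\cosh(\ell/2)}\,\frac{\e^{-t/4-\ell^2/4t}}{\sqrt{4\pi t}} .
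\end{equation}
To check the orbital integral, let $y$ be the signed distance to the axis and $\eta=\sinh y$. The area element is $\dd r\,\dd\eta$, where $r$ is arc length on the axis. The displacement $\delta$ is given by $\cosh\delta=\cosh\ell+\eta^2(\cosh\ell\mp1)$, with the upper sign for a translation and the lower sign for a glide reflection. Rescaling $\eta$ thus replaces the usual factor $2\sinh(\ell/2)$ by $2\cosh(\ell/2)$.

The right side of \eqref{eq:selberg} is $\mathcal{O}(t^\infty)$ as $t\to0$. Consequently
$$
\xi(z)=\sum_{\mu\in\operatorname{Sp}\Delta_+\setminus0}\mu^{-z}-\sum_{\mu\in\operatorname{Sp}\Delta_-\setminus0}\mu^{-z}
$$
extends to an entire function.

\begin{lemm}\label{lem:coefficient}
The leading coefficient of $\zeta_3/\zeta_2$ at $0$ has modulus $\e^{2\xi'(0)}$.
\end{lemm}

\begin{proof}
Consider the quotient of regularized determinants
$$
Y(s)=\frac{\det(\Delta_++s(s-1))}{\det(\Delta_-+s(s-1))} .
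$$
For large $s$, we obtain $-\log Y(s)$ by integrating \eqref{eq:selberg} against $\e^{-ts(s-1)}\dd t/t$. This gives
$$
\log Y(s)=-2\sum_{[\bar\gamma]}\frac{\tr\rho_0(\bar\gamma)}{m}\,\frac{\e^{-s\ell}}{1+\e^{-\ell}} .
$$
By Lemma \ref{lem:glide}, $\zeta_2(s)/\zeta_3(s)=Y(s)Y(s+1)$. Near $s=0$ and near $s=1$, the function $Y(s)$ is equivalent to $\e^{-\xi'(0)}(s(s-1))^{k}$, where $k=\dim\ker\Delta_+-\dim\ker\Delta_-$. The lemma follows.
\end{proof}

\begin{lemm}\label{lem:ratio}
We have $T(\rho)/T(\rho L_1)=\e^{2\xi'(0)}$.
\end{lemm}

\begin{proof}
Let $D_k$ be the determinant of the Laplacian on coexact $k$-forms. Since $Z$ is oriented of dimension three, $D_2=D_0$, and \eqref{eq:T} becomes $T=D_1^{1/2}/D_0$.

Forms on $Z$ with values in $\rho$ and in $\rho L_1$ are the even and the odd $\rho$-valued forms on $Z_1$. The field $X_1$ is Killing. Its Lie derivative $\mathcal{L}$ is skew-adjoint, commutes with $\dd$ and $\dd^*$, and exchanges even and odd forms. In each coexact eigenspace of the Laplacian, the even and odd parts of $(\ker\mathcal{L})^\perp$ therefore have the same dimension. So only invariant forms contribute to $T(\rho)/T(\rho L_1)$.

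Invariant functions are $\rho_0$-valued functions on the base. They contribute $\xi(z)$ to the difference of the spectral zeta functions in degree $0$.

Invariant $1$-forms are of the form $f\theta^1+u$, with $f$ and $u$ pulled back from the base. The coexact ones are spanned by $f\theta^1$ and $*_B\dd f$, where $f$ runs over the eigenfunctions of the base and $*_B$ is its Hodge operator. Both forms have parity opposite to that of $f$. Let $\mu$ be the eigenvalue of $f$. If $\mu=0$, then $*\dd(f\theta^1)=\pm f\theta^1$, and the eigenvalue $1$ does not contribute to the determinant. If $\mu>0$, then on the span of $f\theta^1$ and $\mu^{-1/2}*_B\dd f$ the operator $*\dd$ has, up to signs, the matrix
$$
\begin{pmatrix}1&\sqrt\mu\\ \sqrt\mu&0\end{pmatrix}.
$$
The Laplacian $(*\dd)^2$ thus has the two eigenvalues $\mu\e^{\pm2x}$, where $\sinh x=1/(2\sqrt\mu)$. Their contribution to the zeta function is
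$$
2\mu^{-z}\cosh(2zx)=2\mu^{-z}+z^2\mu^{-z-1}+z^2\mu^{-z}\mathcal{O}(\mu^{-2}),
$$
locally uniformly in $z$. By Weyl's law, the sum of the last terms is $z^2$ times a function holomorphic for $\operatorname{Re}z>-1$. Since $\xi$ is entire, the difference of the zeta functions in degree $1$ is a constant plus $-2\xi(z)+\mathcal{O}(z^2)$ near $0$.

We have found that
$$
\log\frac{D_0(\rho)}{D_0(\rho L_1)}=-\xi'(0),\qquad \log\frac{D_1(\rho)}{D_1(\rho L_1)}=2\xi'(0),
$$
which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:comparison} for $\SL$}
By Proposition \ref{prop:factor}, formula \eqref{eq:kappa} for $j=1$, and Lemmas \ref{lem:coefficient} and \ref{lem:ratio},
$$
|\zeta_{g_0,\rho}(0)|=T(\rho)\,T(\rho L_1)\cdot\frac{T(\rho)}{T(\rho L_1)}=T(\rho)^2 .
$$
This completes the proof of Theorem \ref{thm:main1}. \qed

\section{Counterexamples}\label{sec:examples}

We now exhibit the quotients and representations announced in \S\ref{sec:main}. The proofs of Theorems \ref{thm:lens} and \ref{thm:main3} use only \S\ref{sec:fuller} and Proposition \ref{prop:periodic}.

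\subsection{Proof of Theorem \ref{thm:lens}}\label{subsec:lens}
Let $G=\SU$, and let $\Gamma$ be generated by right multiplication by $\exp(\pi c_3e_3)$. This element has order four and the component of the isometry in $V$ is $\sigma_3$. The quotient is $L(4,1)$, on which $G$ acts transitively by isometries. We have $L_3=1$ and $L_1=L_2=\rho$. Being a nontrivial character of a spherical space form, $\rho$ is acyclic, and its classical Reidemeister torsion is $T(\rho)=|1-(-1)|^{-2}=1/4$.

The manifold $Z_3$ consists of two copies of $L(4,1)$. Each is a circle bundle over $S^2$ whose fibers have period $\pi c_3$ and holonomy $-1$. For $j=1,2$, the manifold $Z_j$ is $\rr P^3$, a circle bundle over $S^2$ with period $2\pi c_j$, and $E_j$ is trivial on it. Proposition \ref{prop:factor} and \eqref{eq:seifert} give
$$
\zeta_{g,\rho}(s)=\frac{1}{(1+\e^{-\pi c_3s})^4}\left(\frac{1-\e^{-2\pi c_2s}}{1-\e^{-2\pi c_1s}}\right)^2,
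\qquad
\zeta_{g,\rho}(0)=\frac1{16}\,\frac{\lambda_2}{\lambda_1} .
$$
Taking $\lambda=(1,r,r)$ gives every $r\geq1$. If $\Gamma$ is generated by $\exp(\pi c_1e_1)$ instead, the indices $1$ and $3$ are exchanged and $\zeta_{g,\rho}(0)=\lambda_2/(16\lambda_3)$. Taking $\lambda=(r,r,1)$ gives every $r\leq1$.

Next consider $Z\times S^{2k}$, whose torsion is $T(\rho)^{\chi(S^{2k})}=T(\rho)^2$ by \cite{RS}. The kinetic energy of the second factor is a Morse--Bott first integral of the geodesic flow. Its critical manifolds are $SZ\times S^{2k}$, of index $0$, and $Z\times S(S^{2k})$, where $S(\cdot)$ denotes the unit tangent bundle. We apply Lemma \ref{lem:loc} to it, and then again on each critical manifold, with a Morse function on the factor that does not move. The first one contributes $\zeta_{g,\rho}^{\chi(S^{2k})}=\zeta_{g,\rho}^2$. The second one contributes $1$, since $\chi(Z)=0$. \qed

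\subsection{Proof of Corollary \ref{cor}}
The condition is sufficient by Theorems \ref{thm:main1} and \ref{thm:main2}. For $\SU$, the two quotients of \S\ref{subsec:lens} show that it is necessary.

For $\SL$, let $\bar\Gamma$ be a group of isometries of $\mathbb{H}^2$ whose quotient is the projective plane with two cone points of order three. It contains no reflection, so it acts freely on $S\mathbb{H}^2$. Fix $j\in\{2,3\}$, and identify $S\mathbb{H}^2$ with $\mathrm{PSL}_2(\rr)$ so that $c_je_j$ generates the geodesic flow. The isometry group of $\mathbb{H}^2$ then acts as $\mathrm{PSL}_2(\rr)\rtimes\langle\sigma_j\rangle$. Hence $Z=\bar\Gamma\backslash S\mathbb{H}^2$ is a quotient of $(G,g)$, with $L_j=1$.

The cover $Z_1$ is the unit tangent bundle of a sphere with four cone points of order three, so it is a rational homology sphere. Since $Z$ is oriented, it follows that $\rho=L_1$ is acyclic and that $w(Z,\cc)=-2$. For $j=3$ we find $(w_1,w_3)=(-2,0)$, and for $j=2$ we find $(w_1,w_3)=(-2,-2)$. The corresponding values of $\reg$ are $|\lambda_2/\lambda_1|$ and $\lambda_2^2/|\lambda_1\lambda_3|$. Both equal $1$ only if $|\lambda_1|=\lambda_2=\lambda_3$. \qed

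\subsection{Proof of Theorem \ref{thm:main3} for $\Sol$}
Here $G=\rr^2\rtimes\rr$. The plane $\rr^2$ is spanned by $e_1,e_3$, and $\ad e_2$ acts on it with opposite nonzero real eigenvalues. Let $A\in\mathrm{SL}_2(\zz)$ have $|\tr A|>2$, and put $\epsilon=\sgn\tr A$. Choose $\ell>0$ and a lattice in $\rr^2$ on which $\epsilon\exp(\ell\ad e_2)$ acts as $A$. Let $\Gamma$ be generated by this lattice and by the element $\exp(\ell e_2)$, multiplied by $\sigma_2$ if $\epsilon=-1$.

Then $Z$ is the mapping torus of $A$. We have $L_2=1$, and $L_1=L_3$ is the character of the base circle with holonomy $\epsilon$. Let $\rho$ be the character of the base circle with holonomy $z$, where $|z|=1$ and $z\neq1$. Put
$$
\Phi(x)=\exp\sum_{n\geq1}\det(1-A^n)\frac{x^n}{n}=\frac{\det(1-xA)}{(1-x)^2}.
$$
By the Wang sequence $\rho$ is acyclic, and by multiplicativity of the torsion
$$
T(\rho)=|\Phi(z)|=\frac{|\tr A-2\operatorname{Re}z|}{2-2\operatorname{Re}z}.
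$$

The form $\theta^2$ is closed on $Z$, with periods in $\ell\zz$. For $j=1,3$ and $\delta>0$, the closed orbits of $X_j+\delta X_2$ on $Z_j$ therefore have period at least $\ell/\delta$. By (F2), $\zeta_1=\zeta_3=1$. The flow on $Z_2$ consists of the suspensions of $A$ and $A^{-1}$, with return time $\ell$. Proposition \ref{prop:factor} gives
$$
\zeta_{g,\rho}(s)=\Phi(\epsilon z\e^{-s\ell})^{-1}\,\Phi(\epsilon\bar z\e^{-s\ell})^{-1}.
$$
If $\tr A>2$, then $\zeta_{g,\rho}(0)=T(\rho)^{-2}$, and $T(\rho)>1$. If $\tr A<-2$ and $z=-1$, then $\zeta_{g,\rho}(s)=\Phi(\e^{-s\ell})^{-2}$, which has a zero of order four at $0$. \qed

\subsection{Proof of Theorem \ref{thm:main3} for $\Nil$}
Now the orbits of $X_3$ are the fibers of a Riemannian submersion $G\to\rr^2$. Let $Z$ be an orientable Seifert manifold with nonzero Euler number, whose base is the projective plane with two cone points of order two. It is modelled on $\Nil$ \cite[\S5]{Sc}, and all left invariant metrics on $\Nil$ are homothetic up to automorphisms.

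In suitable orthogonal coordinates, scaled separately on each axis, the image $\bar\Gamma$ of $\Gamma$ in the isometries of $\rr^2$ is generated by $\zz^2$, by $(x,y)\mapsto(-x,-y)$ and by $(x,y)\mapsto(x+\frac12,-y+\frac12)$. Taking $e_1,e_2$ along these axes, we have $\Gamma\subset G\rtimes V$, and $\Gamma\to V$ is onto.

The cover $\widetilde Z$ is a nilmanifold. By Nomizu's theorem \cite{No}, $V$ acts on its cohomology trivially in degrees $0$ and $3$, and by $L_1\oplus L_2$ in degrees $1$ and $2$. So $\rho=L_3$ is acyclic and $Z_3$ is a rational homology sphere. The bundle $E_3$ is trivial on $Z_3$, and by Proposition \ref{prop:periodic} the function $\zeta_3$ has a double pole at $0$.

It remains to compute $\zeta_1/\zeta_2$. On $\widetilde Z$, each of $X_1,X_2$ has small perturbations which project to irrational linear flows on a torus. These have no closed orbit. By (F2) and \eqref{eq:cover}, the classes with trivial holonomy in $V$ contribute nothing.

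The other closed orbits are described exactly as in the proof of Lemma \ref{lem:glide}. There are two of them over each conjugacy class of glide reflections in $\bar\Gamma$, with the same length and multiplicity. Their Poincar\'e maps have the double eigenvalue $-1$, and $\rho=-1$ along them. So each contributes $-\e^{-s\ell}/m$ to $\log(\zeta_1/\zeta_2)$.

The glide reflections in the direction $e_1$ are the maps $(x,y)\mapsto(x\pm\frac m2,-y+\frac12+n)$, with $m$ odd and positive and $n\in\zz$. Conjugation changes $n$ by even integers, or changes both the sign $\pm$ and the parity of $n$. There are thus two classes for each $m$, of multiplicity $m$ and length $m\ell_1$, where $\ell_1$ is the shortest such length. The same holds in the direction $e_2$, with a length $\ell_2$. Hence
$$
\frac{\zeta_1(s)}{\zeta_2(s)}=\exp\Bigl(-4\sum_{j=1}^2\ \sum_{m\text{ odd}}\frac{\e^{-sm\ell_j}}{m}\Bigr)=\tanh^2\Bigl(\frac{s\ell_1}2\Bigr)\tanh^2\Bigl(\frac{s\ell_2}2\Bigr).
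$$
This has a zero of order four at $0$, so $\zeta_{g,\rho}$ has a zero of order two. \qed

\end{document}
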